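# A short proof of the Riemann–Roch inequality for Eulerian digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hujter and Tóthmérész proved a sharp Riemann–Roch inequality for Eulerian digraphs, which contains the Baker–Norine theorem for graphs. We give a short self-contained proof. It uses no chip-firing dynamics, reduced divisors, burning algorithm or vertex orderings. The main step is to take the pointwise maximum of finitely many integer functions and evaluate it at one vertex.

## 1. The theorem

Let $G$ be a connected Eulerian digraph with vertex set $V$, $n$ vertices and $m$ arcs. Parallel arcs are allowed and loops are not. Each vertex $v$ has equal indegree and outdegree $d(v)$, so $G$ is strongly connected. We write $uv$ for an arc from $u$ to $v$, and $\sum_{u\to v}$ for a sum over the arcs entering $v$, with multiplicity.

A *cycle* is a directed cycle without repeated vertices. A *feedback arc set* is a set of arcs meeting every cycle, and $\operatorname{minfas}(G)$ is the least size of such a set.

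A *divisor* is a vector $f\in\mathbb Z^V$, and its degree is $\deg f=\sum_v f(v)$. Inequalities between vectors are coordinatewise, and $\mathbf 1_v$ is the unit vector at $v$. The Laplacian $L$ is given by

$$
(Lz)(v)=\sum_{u\to v}\bigl(z(u)-z(v)\bigr).
$$

Since $G$ is Eulerian, $\deg Lz=0$.

A divisor $f$ is *winnable* (in [HT], *equi-effective*) if $f+Lz\ge0$ for some $z\in\mathbb Z^V$. Sums of winnable divisors are winnable, and so is any divisor above a winnable one. Divisors of negative degree are unwinnable. The *rank* of $f$ is

$$
r(f)=\min\{\deg a:\ a\in\mathbb Z^V,\ a\ge0,\ f-a\text{ is unwinnable}\}-1 .
$$

Finally, put

$$
K(v)=d(v)-2,\qquad g_{\min}=\operatorname{minfas}(G)-n+1,\qquad g_{\max}=m-\operatorname{minfas}(G)-n+1 .
$$

**Theorem** (Hujter–Tóthmérész [HT, Theorem 4.1]). *For every divisor $f$,*

$$
\deg f-g_{\max}+1\ \le\ r(f)-r(K-f)\ \le\ \deg f-g_{\min}+1 .
$$

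## 2. Earlier proofs and what is new

For undirected graphs, viewed as digraphs with two opposite arcs per edge, the two bounds coincide. This case is the theorem of Baker and Norine [BN]. Amini and Manjunath [AM, §6.2] conjectured the Eulerian inequality. They proved it when all arc multiplicities are positive and obtained weaker bounds in general.

The simplest proof of the full theorem that we know is that of [HT]. It rests on a structure theorem [HT, Theorem 3.8], which in our notation reads as follows.

> A divisor $f$ is unwinnable if and only if there are $z\in\mathbb Z^V$ and an ordering of $V$ such that, for every $v$, the value $(f+Lz)(v)$ is less than the number of arcs entering $v$ from earlier vertices.

To obtain this, [HT] translates divisors into positions of the chip-firing game and uses the following facts.

1. Termination does not depend on the choice of moves. This is quoted from Björner and Lovász [BL].
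2. Termination is unchanged by adding $Lz$. This is a lemma of Bond and Levine, reproved as [HT, Lemma 2.12].
3. An infinite game fires every vertex and reaches a recurrent position.
4. A recurrent position yields a suitable ordering, by last firing times.
5. Conversely, every ordering yields a recurrent position.

In the undirected case there are streamlined proofs by Cori and Le Borgne [CL] and by Baker [B], and a recent formalization by Mavani and Pflueger [MP]. They pass through the same structure theorem. One moves all debt to a root, proves that a reduced representative exists, extracts an acyclic orientation by Dhar's burning procedure, and proves that acyclic orientations give unwinnable divisors.

**What is new.** The theorem is not new, but to our knowledge the proof is, even for undirected graphs. We neither prove nor use the structure theorem. Its place is taken by Lemma 2, which reads arc lengths directly from the definition of a maximal unwinnable divisor and bounds their sums around cycles by one chain of inequalities. There is no process to analyse, and none of facts 1–5 is needed.

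**What is borrowed.** The final deduction from Lemma 3 is the usual reflection argument [BN, CL, HT]. Pointwise maxima are a standard tool for tropical linear systems [HMY]. Choosing one witness $z_v$ for each vertex is analogous to choosing a lattice point on each facet of a maximal lattice-free body [SS]. Reweighting arcs by shortest distances is classical [S, §8.2]. These are credits for ideas: the proof invokes no result from the references.

## 3. The proof

Call a divisor $N$ *maximal unwinnable* if it is unwinnable but $N+\mathbf 1_v$ is winnable for every $v$.

**Lemma 1.** *Every unwinnable divisor $D$ lies below a maximal unwinnable divisor.*

*Proof.* For an arc $uv$, the divisor $m\mathbf 1_u-\mathbf 1_v$ is winnable: add $L\mathbf 1_u$. Adding suitable multiples of these divisors along a path with $k$ arcs from $u$ to $v$ shows that $m^k\mathbf 1_u-\mathbf 1_v$ is winnable. By strong connectivity, $D+c\mathbf 1_u$ is therefore winnable for every $u$ once $c$ is large. So only finitely many unwinnable divisors lie above $D$. Take one of largest degree. $\square$

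For a function $\ell$ on the arcs and a cycle $C$, let $\ell(C)$ be the sum of $\ell$ over the $|C|$ arcs of $C$.

**Lemma 2.** *If $N$ is maximal unwinnable, then there is an integer-valued function $\ell$ on the arcs such that*

$$
\sum_{u\to v}\ell(uv)=(K-N)(v)+1\quad\text{for every vertex }v, \tag{1}
$$

$$
0<\ell(C)<|C|\quad\text{for every cycle }C. \tag{2}
$$

*Proof.* For each $v$ choose $z_v\in\mathbb Z^V$ with $N+Lz_v\ge-\mathbf 1_v$. Equality holds at $v$, since $N$ is unwinnable. Define

$$
\ell(uv)=1+z_v(u)-z_v(v).
$$

The sum in (1) is then $d(v)+(Lz_v)(v)=d(v)-1-N(v)$, as required.

Fix a cycle $C$, and for each of its arcs $uv$ put

$$
t(uv)=1+z_v(u)-z_u(u).
$$

These numbers sum to $\ell(C)$. For $v\in C$, adding the constant $1$ to $z_v$ changes neither $Lz_v$ nor $\ell$, but it moves one unit of $t$ from the arc leaving $v$ to the arc entering $v$. So we may assume that any two values of $t$ differ by at most $1$. It now suffices to find an arc with $t\ge1$ and an arc with $t\le0$. For then $t$ takes exactly the values $0$ and $1$, which gives (2).

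Let $z=\max_{w\in C}z_w$, taken pointwise. Since $N$ is unwinnable, some $v\in V$ has $(N+Lz)(v)\le-1$. Consider any $w\in C$ with $z_w(v)=z(v)$. Since $z\ge z_w$, we have

$$
-1\ \ge\ (N+Lz)(v)\ \ge\ (N+Lz_w)(v)\ \ge\ -\mathbf 1_w(v).
$$

Hence $w=v$, and equality holds throughout. Thus $v$ lies on $C$, and $z_v$ alone attains the maximum at $v$. Equality in the middle says that $z_v$ also attains the maximum at every in-neighbour of $v$. So if $uv$ and $vu'$ are the arcs of $C$ at $v$, then

$$
z_v(u)\ge z_u(u)\qquad\text{and}\qquad z_{u'}(v)<z_v(v).
$$

That is, $t(uv)\ge1$ and $t(vu')\le0$. $\square$

The two inequalities in (2) give the two facts we need.

**Lemma 3.** *If $N$ is maximal unwinnable, then $K-N$ is unwinnable and $\deg N\le g_{\max}-1$.*

*Proof.* Take $\ell$ from Lemma 2. For $y\in\mathbb Z^V$ put $\ell_y(uv)=\ell(uv)+y(u)-y(v)$. Then $\ell_y$ has the same cycle sums as $\ell$, and by (1),

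$$
\sum_{u\to v}\ell_y(uv)=(K-N+Ly)(v)+1. \tag{3}
$$

Suppose that $K-N+Ly\ge0$. By (3), every vertex is entered by an arc with $\ell_y\ge1$. Following such arcs backwards, we find a cycle with $\ell(C)\ge|C|$, contrary to (2). So $K-N$ is unwinnable.

Next let $y(v)$ be the least $\ell$-length of a directed walk from a fixed vertex to $v$. It exists because $G$ is strongly connected and all cycles have positive length. For every arc we have $y(v)\le y(u)+\ell(uv)$, so $\ell_y\ge0$. By (2), the arcs with $\ell_y\ge1$ meet every cycle. Summing (3) over $v$ therefore gives

$$
\operatorname{minfas}(G)\ \le\ \sum_{\text{arcs }e}\ell_y(e)\ =\ \deg(K-N)+n\ =\ m-n-\deg N .
$$

This is the required bound. $\square$

**Proof of the Theorem.** Choose $a\ge0$ of degree $r(f)+1$ such that $f-a$ is unwinnable. By Lemma 1 there is $b\ge0$ such that $N=f-a+b$ is maximal unwinnable. By Lemma 3, $K-N$ is unwinnable, and hence so is $K-N-a=(K-f)-b$. Therefore

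$$
r(K-f)+1\ \le\ \deg b\ =\ \deg N-\deg f+r(f)+1\ \le\ g_{\max}-\deg f+r(f).
$$

This is the lower bound. Applying it to $K-f$, and using $\deg K=m-2n=g_{\min}+g_{\max}-2$, gives

$$
r(K-f)-r(f)\ \ge\ \deg K-\deg f-g_{\max}+1\ =\ g_{\min}-1-\deg f .
$$

This is the upper bound. $\blacksquare$

## 4. The undirected case

For an undirected graph of genus $g=m/2-n+1$, the shortest-walk step can be dropped. The two arcs of an edge form a cycle, so (2) forces

$$
\ell(uv)+\ell(vu)=1 .
$$

Summing (1) over all vertices then gives $m/2=m-n-\deg N$, that is, $\deg N=g-1$. The rest of the argument is unchanged and yields the Baker–Norine formula

$$
r(f)-r(K-f)=\deg f-g+1 .
$$
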